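\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{The $1$-Eigenspace in $\GL_2(\Z_\ell)$ via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime, and let $G$ be an open subgroup of $\GL_2(\Z_\ell)$ or of the normalizer of a Cartan subgroup. Lombardo and Perucca proved that a finite computation determines the probability that the fixed points in $(\Q_\ell/\Z_\ell)^2$ of an element of $G$ form a given finite group, for all such groups at once. We give a short elementary proof of their theorem. A single argument covers all primes, the group $\GL_2(\Z_\ell)$, and split, nonsplit and ramified Cartan subgroups with their normalizers. It also gives an explicit power of $\ell$ modulo which the whole computation can be done.
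\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime number. Throughout, $G'$ is either $\GL_2(\Z_\ell)$ or the normalizer of a Cartan subgroup $C$ of $\GL_2(\Z_\ell)$, which is allowed to be ramified, and $G$ is an open subgroup of $G'$. The dimension $D$ of $G$ is $4$ in the first case and $2$ in the second. The motivating examples are the images of the $\ell$-adic representations of elliptic curves over number fields.

A matrix $M\in G$ acts on $(\Q_\ell/\Z_\ell)^2=\varinjlim_n(\Z/\ell^n\Z)^2$, and the kernel of $M-I$ on this group is its \emph{$1$-Eigenspace}. Writing $\mu$ for the Haar probability measure on $G$, we put for $a,b\in\N=\{0,1,2,\dots\}$
\[
\mathcal M_{a,b}:=\{M\in G:\ \ker(M-I)\simeq \Z/\ell^a\Z\times\Z/\ell^{a+b}\Z\},\qquad \mu_{a,b}:=\mu(\mathcal M_{a,b}).
\]
A set $S_1\times S_2\subseteq\N^2$ is \emph{admissible} if each $S_i$ is finite or of the form $\{r,r+1,\dots\}$. Our purpose is to give a simple proof of the following result.

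\begin{thm}[Lombardo and Perucca {\cite[Theorem 1]{LP}}]\label{main}
A finite procedure computes the entire family $(\mu_{a,b})_{(a,b)\in\N^2}$. Namely, one can explicitly compute a partition of $\N^2$ into finitely many admissible sets $S$, and rational numbers $c_S\geqslant0$, such that
\[
\mu_{a,b}=c_S\cdot\ell^{-(Da+b)}\qquad\text{for all }(a,b)\in S.
\]
\end{thm}

Our partition depends on two integers only. The first is $\delta$, which is $0$ for $G'=\GL_2(\Z_\ell)$ and is otherwise the $\ell$-adic valuation of the discriminant of the quadratic order defining $C$. The second is any $n_0\geqslant1$ such that $G$ contains all matrices of $G'$ congruent to $I$ modulo $\ell^{n_0}$; as in \cite{LP}, we take $n_0\geqslant2$ if $\ell=2$ and $\delta>0$. We write $X(n)$ for the reduction modulo $\ell^n$ of a set $X$ of matrices.

\begin{thm}\label{explicit}
Set $b_0:=n_0+2\delta$. For all $a,b\geqslant0$ we have
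\[
\mu_{a,b}=\mu_{a',b'}\cdot\ell^{-D(a-a')-(b-b')},\qquad\text{where } a':=\min\{a,n_0\},\quad b':=\min\{b,b_0\}.
\]
The finitely many numbers $\mu_{a',b'}$ are obtained by counting matrices in $G(2n_0+2\delta+1)$.
\end{thm}

For $\GL_2(\Z_\ell)$ and for split or nonsplit Cartan subgroups we have $\delta=0$, and then it is enough to count in $G(n_0)$. The following formulas, found in \cite[Section 6.1]{LP} in a slightly different form, come out of the same argument.

\begin{thm}\label{unramified}
Suppose $\delta=0$. Let $u$ be the order of $\GL_2(\Z/\ell\Z)$ if $D=4$, and that of $C(1)$ if $D=2$. Let $t_{a,b}$ be the number of elements of $G(n_0)$ whose group of fixed points in $(\Z/\ell^{n_0}\Z)^2$ is isomorphic to $\Z/\ell^a\Z\times\Z/\ell^{a+b}\Z$. Then
\[
\#G(n_0)\cdot\mu_{a,b}=
\begin{cases}
t_{a,b} & \text{if } a+b<n_0\\
t_{a,n_0-a}\cdot(\ell-1)\cdot\ell^{n_0-1-a-b} & \text{if } a<n_0\leqslant a+b\\
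u\cdot\ell^{-D(a-n_0+1)} & \text{if } a\geqslant n_0,\ b=0\\
(\ell^D-u-1)(\ell-1)\cdot\ell^{-D(a-n_0+1)-b} & \text{if } a\geqslant n_0,\ b>0.
\end{cases}
\]
\end{thm}

The distribution of the valuation of $\det(M-I)$ occurs in the work of Jones and Rouse \cite{JR} on the order of the reductions of a point, which was extended in \cite{LP2} and \cite{BP}. The only earlier proof of Theorem \ref{main} that we know is the original one. It classifies the quadratic orders over $\Z_\ell$ and counts lifts of matrices from one power of $\ell$ to the next. It needs separate arguments for ramified Cartan subgroups (some of which are transferred to split ones), for their complements in the normalizers, for $\ell=2$, and for deciding which sets $\mathcal M_{a,b}$ are empty.

We replace these steps by one estimate. If $M\not\equiv I\pmod{\ell^{a+1}}$, then the differential of $\det(M-I)$ along $G$ has valuation at most $a+\delta$, because the discriminant of the trace form has valuation $\delta$. On a coset whose size is adapted to this differential, $\det(M-I)$ is an affine function to the precision that we need, and the factor $\ell^{-b}$ follows at once.

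Several ingredients are not new. Lemmas \ref{normalizer}, \ref{cosets} and \ref{smith} are standard facts which also appear, in some form, in \cite[Sections 2 and 3]{LP}. The rescaling in Proposition \ref{prop-a} is used for Cartan subgroups in \cite[Section 6.1]{LP}, and the determinant is linearized in the case $\delta=0$ in \cite[Section 4]{LP}. Adapting the radius to the valuation of the derivative is the classical idea behind Hensel's Lemma; compare also the stationary phase formula for local zeta functions \cite[Section 10.2]{Igusa}. None of these results is assumed: the only tools that we take for granted are the Haar measure and the Smith normal form. We do not reprove the finer statements on individual lifts in \cite[Section 5]{LP}, which we do not need.

Sections \ref{sec-cartan} and \ref{sec-eigen} contain the definitions and four short lemmas. The core of the paper is Section \ref{sec-measures}, with one recursion in $a$ and one in $b$. Theorems \ref{main} to \ref{unramified} are deduced in Section \ref{sec-proofs}.

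\section{Cartan subgroups and the trace form}\label{sec-cartan}

\subsection{Notation}
Let $v$ be the $\ell$-adic valuation, with $v(0)=\infty$. For $X\in\Mat_2(\Z_\ell)$, let $v(X)$ be the least valuation of an entry of $X$, and let $X^*:=\tr(X)I-X$ be the adjugate matrix. We have $X^*X=\det(X)I$, $v(X^*)=v(X)$ and
\begin{equation}\label{polar}
\det(X+X')=\det X+\tr(X^*X')+\det X'.
\end{equation}

\subsection{Cartan subgroups and their normalizers}
We use the definition of \cite[Section 2.1]{LP}. Let $F$ be a quadratic field extension of $\Q_\ell$ or the algebra $\Q_\ell^2$, and let $R$ be any $\Z_\ell$-order in $F$. The associated \emph{Cartan subgroup} is $C=R^\times$, acting by multiplication on $R\simeq\Z_\ell^2$.

Conjugation in $\GL_2(\Z_\ell)$ does not affect $\mu_{a,b}$, so we may choose the basis of $R$. Since $1\notin\ell R$, there is a basis $(1,\omega)$. Write $\omega^2=c\omega+d$ with $c,d\in\Z_\ell$; the discriminant $c^2+4d$ is nonzero because $F$ is reduced. Put
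\[
W:=\begin{pmatrix}0&d\\1&c\end{pmatrix},\qquad \sigma:=\begin{pmatrix}1&c\\0&-1\end{pmatrix}.
\]
We identify $x+y\omega\in F$ with its matrix $xI+yW$, whose first column has entries $x,y$. Thus $R=F\cap\Mat_2(\Z_\ell)$, and $C=F\cap\GL_2(\Z_\ell)$ because $R$ is stable under $X\mapsto X^*$.

\begin{lem}\label{normalizer}
The normalizer of $C$ in $\GL_2(\Z_\ell)$ is $C\cup\sigma C$, and all matrices in $\sigma R$ have trace zero.
\end{lem}

\begin{proof}
We have $\sigma W\sigma^{-1}=cI-W$, so $\sigma$ normalizes $C$ and induces the unique nontrivial $\Q_\ell$-algebra automorphism of $F$. If $M$ normalizes $C$, then conjugation by $M$ preserves the $\Q_\ell$-span of $C$, which is $F$ because $I$ and $I+\ell W$ lie in $C$. Hence $M$ or $\sigma^{-1}M$ commutes with $F$. An $F$-linear endomorphism of $F$ is the multiplication by an element of $F$, so this matrix is in $F\cap\GL_2(\Z_\ell)=C$. Finally, $\tr(\sigma)=\tr(\sigma W)=0$.
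\end{proof}

\subsection{The trace form}
If $G'=\GL_2(\Z_\ell)$, let $A:=\Mat_2(\Z_\ell)$, with the basis of matrix units. Otherwise let $A:=R$, with the basis $(I,W)$. In both cases $A$ is a ring of rank $D$ over $\Z_\ell$, it is stable under $X\mapsto X^*$, and $A^\times\subseteq G'$. For $X\in A$, the number $v(X)$ is the least valuation of a coordinate of $X$. By Lemma \ref{normalizer} we have
\begin{equation}\label{orth}
\tr(MY)=0\qquad\text{for all } M\in G'\setminus A \text{ and } Y\in A.
\end{equation}
Let $\Gamma$ be the Gram matrix of the bilinear form $(Z,Y)\mapsto\tr(ZY)$ on $A$. It is a permutation matrix for $A=\Mat_2(\Z_\ell)$, while for $A=R$ it is $\left(\begin{smallmatrix}2&c\\c&c^2+2d\end{smallmatrix}\right)$, of determinant $c^2+4d$. So in both cases $\delta=v(\det\Gamma)$.

\begin{lem}\label{trace}
For every nonzero $Z\in A$ there is $Y\in A$ such that $v(\tr(ZY))\leqslant v(Z)+\delta$.
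\end{lem}

\begin{proof}
Let $z$ be the coordinate vector of $Z$. The ideal $\tr(ZA)$ of $\Z_\ell$ contains the entries of $\Gamma z$. Multiplying by the adjugate of $\Gamma$, we see that it contains the entries of $\det(\Gamma)z$, one of which has valuation $v(Z)+\delta$.
\end{proof}

\section{Congruence conditions and the $1$-Eigenspace}\label{sec-eigen}

\subsection{Congruence subgroups}
For $m\geqslant1$ let $K_m:=I+\ell^mA$, which is the group of elements of $A^\times$ congruent to $I$ modulo $\ell^m$. Let $\lambda$ be the Haar probability measure on the additive group $A$.

\begin{lem}\label{cosets}
Let $m\geqslant n_0$.
\begin{enumerate}
\item[(i)] The kernel of $G\to G(m)$ is $K_m$.
\item[(ii)] For $M\in G$ and for $U\subseteq A$ open and closed, $\mu\big(M(I+\ell^mU)\big)=\mu(K_m)\,\lambda(U)$. In particular, $\mu(K_m)=\ell^{-D(m-n_0)}/\#G(n_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
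(i) We have $K_m\subseteq G$ by the choice of $n_0$, so it suffices to show that the kernel lies in $A$. If some $M\in G\setminus A$ were in the kernel, \eqref{orth} would give $\tr(Y)\equiv0\pmod{\ell^{n_0}}$ for all $Y\in A$. Taking $Y=I$ gives $\ell^{n_0}=2$, and Lemma \ref{trace} with $Z=I$ gives $\delta>0$. This case was excluded when choosing $n_0$.

(ii) For $Y\in A$ the matrix $I+\ell^mY$ is a unit of $A$, so for $j\geqslant 0$ we have
\[
M\big(I+\ell^m(Y+\ell^jA)\big)=M(I+\ell^mY)K_{m+j}.
\]
Thus the bijection $Y\mapsto M(I+\ell^mY)$ from $A$ to $MK_m$ sends the $\ell^{Dj}$ cosets of $\ell^jA$ to sets of equal measure, necessarily $\ell^{-Dj}\mu(K_m)$. For large $j$ the set $U$ is a union of such cosets. The last formula follows because $\mu(K_{n_0})=1/\#G(n_0)$ by (i).
\end{proof}

\subsection{Elementary divisors}

\begin{lem}\label{smith}
We have
\[
\mathcal M_{a,b}=\{M\in G:\ v(M-I)=a,\ \ v(\det(M-I))=2a+b\}.
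\]
Whether $M\in G$ lies in this set depends only on $M$ modulo $\ell^{a+b+1}$.
\end{lem}

\begin{proof}
Up to multiplication on both sides by elements of $\GL_2(\Z_\ell)$, the matrix $M-I$ equals $\operatorname{diag}(\ell^r,\ell^s)$ with $0\leqslant r\leqslant s\leqslant\infty$, where $\ell^\infty:=0$. Here $r=v(M-I)$ and $r+s=v(\det(M-I))$. The kernel is infinite if $s=\infty$, and is isomorphic to $\Z/\ell^r\Z\times\Z/\ell^s\Z$ otherwise. This proves the first assertion. The two conditions say that $M=I+\ell^aX$ with $v(X)=0$ and $v(\det X)=b$, and they involve only $X$ modulo $\ell^{b+1}$.
\end{proof}

\section{Two recursions for the measures}\label{sec-measures}

\subsection{Varying $a$}

\begin{prop}\label{prop-a}
For $a\geqslant n_0$ and $b\geqslant0$ we have $\mu_{a+1,b}=\ell^{-D}\mu_{a,b}$.
\end{prop}

\begin{proof}
By Lemmas \ref{cosets} (i) and \ref{smith} we have $\mathcal M_{a,b}=I+\ell^aU_b$, where the set
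\[
U_b:=\{Y\in A:\ v(Y)=0,\ v(\det Y)=b\}
\]
is independent of $a$. By Lemma \ref{cosets} (ii) we get $\mu_{a,b}=\lambda(U_b)\,\ell^{-D(a-n_0)}/\#G(n_0)$.
\end{proof}

\subsection{Varying $b$}
Consider the open and closed sets
\[
\mathcal E_{a,b}:=\{M\in G:\ v(M-I)=a,\ \ v(\det(M-I))\geqslant2a+b\}.
\]
They decrease with $b$, and $\mathcal M_{a,b}=\mathcal E_{a,b}\setminus\mathcal E_{a,b+1}$ by Lemma \ref{smith}.

\begin{prop}\label{prop-b}
If $b>2\delta$ and $a+b\geqslant n_0+\delta$, then
\[
\mu(\mathcal E_{a,b+1})=\ell^{-1}\mu(\mathcal E_{a,b})\qquad\text{and}\qquad\mu_{a,b+1}=\ell^{-1}\mu_{a,b}.
\]
\end{prop}

\begin{proof}
The second equality follows from the first, applied to $b$ and to $b+1$. To prove the first, put $k:=2a+b$ and fix $M\in\mathcal E_{a,b}$. By \eqref{polar}, for $Y\in A$ and $m\geqslant1$ we have
\begin{equation}\label{taylor}
\det\big(M(I+\ell^mY)-I\big)=\det(M-I)+\ell^mL(Y)+\ell^{2m}\det(MY),
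\end{equation}
where $L\colon A\to\Z_\ell$ is the linear form
\[
L(Y):=\tr\big((M-I)^*MY\big)=\det(M)\tr(Y)-\tr(MY).
\]

\emph{The image of $L$ is $\ell^e\Z_\ell$ for some $e\leqslant a+\delta$.} If $M\in A$, apply Lemma \ref{trace} to $Z=(M-I)^*M\in A$, which has valuation $a$ because $M$ is invertible. If $M\notin A$, then $L(Y)=\det(M)\tr(Y)$ by \eqref{orth}, and we apply Lemma \ref{trace} to $Z=I$.

Now choose $m:=k-e$, so that $a+b-\delta\leqslant m\leqslant k$. The hypotheses give
\[
m\geqslant n_0,\qquad m>a,\qquad 2m\geqslant k+(b-2\delta)>k.
\]

\emph{The coset $MK_m$ is contained in $\mathcal E_{a,b}$, and its intersection with $\mathcal E_{a,b+1}$ has measure $\ell^{-1}\mu(MK_m)$.} Let $M'=M(I+\ell^mY)$ with $Y\in A$. The first of the three inequalities gives $M'\in G$, and the second gives $v(M'-I)=a$. By the third and by \eqref{taylor}, the number $\det(M'-I)$ is divisible by $\ell^k$ and
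\[
\ell^{-k}\det(M'-I)\equiv\ell^{-k}\det(M-I)+\ell^{-e}L(Y)\pmod\ell.
\]
As $\ell^{-e}L$ induces a surjective homomorphism $A\to\Z/\ell\Z$, the right-hand side vanishes modulo $\ell$ on a set of $\lambda$-measure $1/\ell$. The claim follows from Lemma \ref{cosets} (ii).

As $M$ varies, the cosets $MK_m$ so obtained cover $\mathcal E_{a,b}$. They are finite in number because $m\leqslant k$, and any two are nested or disjoint because the groups $K_m$ form a chain. Hence the maximal ones partition $\mathcal E_{a,b}$, and summing over them gives $\mu(\mathcal E_{a,b+1})=\ell^{-1}\mu(\mathcal E_{a,b})$.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

\subsection{The general case}
The input of the procedure is that of \cite[Section 7.1]{LP}: the group $G'$ (given by the parameters $c,d$ in the Cartan case), the integer $n_0$, and the finite group $G(n_0)$.

\begin{proof}[Proof of Theorem \ref{explicit}]
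Proposition \ref{prop-a} gives $\mu_{a,b}=\ell^{-D(a-a')}\mu_{a',b}$. The hypotheses of Proposition \ref{prop-b} hold for all pairs whose second entry is at least $b_0=n_0+2\delta$, so $\mu_{a',b}=\ell^{-(b-b')}\mu_{a',b'}$. This proves the formula.

Let $n:=n_0+b_0+1=2n_0+2\delta+1$. The group $G'(n)$ can be listed: it is either $\GL_2(\Z/\ell^n\Z)$ or, by Lemma \ref{normalizer}, the set of invertible matrices of the form $xI+yW$ or $\sigma(xI+yW)$ with $x,y\in\Z/\ell^n\Z$. Since $G$ is the preimage of $G(n_0)$ in $G'$, the group $G(n)$ is the preimage of $G(n_0)$ in $G'(n)$, so it can be listed too. We have $n\geqslant a'+b'+1$, so Lemma \ref{smith} shows that
\[
\mu_{a',b'}=\#\mathcal M_{a',b'}(n)/\#G(n),
\]
and tells us which elements of $G(n)$ to count in the numerator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Partition $\N^2$ into the $(n_0+1)(b_0+1)$ fibres of the map $(a,b)\mapsto(a',b')$. Each fibre is a product of two sets that are singletons or of the form $\{r,r+1,\dots\}$, so it is admissible. By Theorem \ref{explicit}, on the fibre $S$ above $(a',b')$ the required formula holds with
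\[
c_S:=\ell^{Da'+b'}\mu_{a',b'},
\]
which is an explicitly computable nonnegative rational number.
\end{proof}

\begin{rem}
The threshold $b_0$ has to grow with $\delta$. Let $\ell$ and $\delta$ be odd, and take $G=C$ with $(c,d)=(0,\ell^\delta)$ and $n_0=1$. If $x,y$ are not both divisible by $\ell$, then $v(x^2-\ell^\delta y^2)\leqslant\delta$, with equality for $(x,y)=(0,1)$. Hence $\mu_{1,\delta}>0$ while $\mu_{1,\delta+1}=0$.
\end{rem}

\subsection{The case of unit discriminant}

\begin{proof}[Proof of Theorem \ref{unramified}]
If $M-I$ has elementary divisors $\ell^r,\ell^s$, then the fixed points of $M$ in $(\Z/\ell^{n_0}\Z)^2$ form a product of cyclic groups of orders $\ell^{\min\{r,n_0\}}$ and $\ell^{\min\{s,n_0\}}$. This gives the first formula, and it also gives
\[
\mu(\mathcal E_{a,n_0-a})=t_{a,n_0-a}/\#G(n_0)\qquad\text{for } a<n_0.
\]
The ring $A/\ell A$ has $u$ elements with nonzero determinant, and $\ell^D-u-1$ nonzero elements with zero determinant. So by Lemma \ref{cosets} we have
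\[
\mu_{a,0}=\mu(K_a)\cdot\frac{u}{\ell^{D}}\qquad\text{and}\qquad\mu(\mathcal E_{a,1})=\mu(K_a)\cdot\frac{\ell^D-u-1}{\ell^{D}}\qquad\text{for } a\geqslant n_0,
\]
and in particular the third formula holds. Finally, put $b_1:=\max\{1,n_0-a\}$. Since $\delta=0$, Proposition \ref{prop-b} gives $\mu_{a,b}=(1-\ell^{-1})\,\ell^{-(b-b_1)}\mu(\mathcal E_{a,b_1})$ for all $b\geqslant b_1$, and the two remaining formulas follow.
\end{proof}

\begin{exa}
For the five groups below we may take $n_0=1$, and then $t_{0,0}=\#G(1)-t_{0,1}-1$. Substituting in Theorem \ref{unramified} recovers \cite[Theorems 2, 3 and 4]{LP}.
\[
\begin{array}{|l|c|c|c|}
\hline
G & u & \#G(1) & t_{0,1}\\ \hline
\GL_2(\Z_\ell) & \ell(\ell-1)^2(\ell+1) & u & (\ell+1)(\ell^2-\ell-1)\\ \hline
\text{split Cartan} & (\ell-1)^2 & u & 2(\ell-2)\\ \hline
\text{nonsplit Cartan} & \ell^2-1 & u & 0\\ \hline
\text{normalizer, split} & (\ell-1)^2 & 2u & 3\ell-5\\ \hline
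\text{normalizer, nonsplit} & \ell^2-1 & 2u & \ell+1\\ \hline
\end{array}
\]
For the first row, each of the $\ell+1$ lines of $\mathbb F_\ell^2$ is fixed pointwise by $\ell(\ell-1)-1$ invertible matrices other than $I$. The next two rows hold because $R/\ell R$ is $\mathbb F_\ell\times\mathbb F_\ell$ or $\mathbb F_{\ell^2}$. For the last two, we have $\det(M-I)=\det(M)+1$ on $\sigma C$, and $\det\colon C(1)\to\mathbb F_\ell^\times$ is surjective, so the coset $\sigma C$ adds $u/(\ell-1)$ to $t_{0,1}$.
\end{exa}

\end{document}
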